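\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\od}{\overline{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\minrank}{minrk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf A Short Proof of NP-Hardness of Approximation for Orthogonality Dimension and Minrank}
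\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The orthogonality dimension of a graph over $\R$ is the least dimension in which its vertices can be represented by nonzero vectors that are orthogonal along the edges. Chawin and Haviv proved that for all large $k$, it is $\NP$-hard to distinguish dimension at most $k$ from dimension at least $2^{(1-o(1))\cdot k/2}$. They obtained the same gap for the orthogonality dimension and the minrank over finite fields. We give a short proof of these results directly from Label Cover, with the larger gap of $3$ versus any constant. The reduction is a variant of one that OpenAI recently used for independent sets in $3$-colorable graphs. We replace the two main steps of its analysis by a counting argument and one application of the Borsuk--Ulam theorem. No hardness result for graph coloring is assumed.
\end{abstract}

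\section{Introduction}

A coloring of a graph $G$ is proper if no edge is monochromatic, and the chromatic number $\chi(G)$ is the least number of colors in a proper coloring. Deciding whether $\chi(G)\le 3$ is a classical $\NP$-complete problem, but hardness results with a large gap took decades to obtain. Huang~\cite{Huang13}, building on the PCP of Chan~\cite{Chan16}, showed that for large $k$ it is $\NP$-hard to distinguish $\chi(G)\le k$ from $\chi(G)\ge 2^{\Omega(k^{1/3})}$. Wrochna and \v{Z}ivn\'y~\cite{WZ20} applied line digraphs to this result and raised the second threshold to $\binom{k}{\lfloor k/2\rfloor}$. The gap of $3$ versus any constant was long known only under variants of the Unique Games Conjecture~\cite{DMR09,GS20}. In 2026 it was proved unconditionally by Fei, Minzer, and Wang~\cite{FMW26}, through the $4$-to-$1$ Games Conjecture. OpenAI~\cite{OpenAI26} gave a different reduction, which also excludes large independent sets.

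This paper concerns two algebraic relatives of the chromatic number. The first is the orthogonality dimension $\od_\Fset(G)$ over a field $\Fset$, which goes back to Lov\'asz~\cite{Lovasz79}. The second is the minrank $\minrank_\Fset(G)$ of Haemers~\cite{Haemers81}, which equals the optimal length of a linear index code~\cite{BBJK06}. Both are defined in Section~\ref{sec:od}. Peeters~\cite{Peeters96} showed that it is $\NP$-hard to decide whether either quantity is at most $3$.

Chawin and Haviv~\cite{CH23} were the first to prove $\NP$-hardness of approximation to within every constant factor. They established a gap of $k$ versus $2^{(1-o(1))\cdot k/2}$, for all large $k$, for the orthogonality dimension over $\R$ and for both quantities over finite fields. Their reduction takes the line digraph of an instance of~\cite{WZ20}, and their analysis bounds the chromatic number of certain graphs of subspaces.

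\subsection{Our Contribution}

We give a short proof of the following two theorems. The first deals with the reals.

\begin{theorem}\label{thm:R}
For all integers $k_2>k_1\ge 3$, it is $\NP$-hard to distinguish graphs $G$ with $\od_\R(G)\le k_1$ from graphs with $\od_\R(G)\ge k_2$.
\end{theorem}

The second deals with finite fields.

\begin{theorem}\label{thm:F}
For every finite field $\Fset$ and all integers $k_2>k_1\ge 3$, it is $\NP$-hard to distinguish
\begin{enumerate}
\item graphs $G$ with $\od_\Fset(G)\le k_1$ from graphs with $\od_\Fset(G)\ge k_2$, and
\item graphs $G$ with $\minrank_\Fset(G)\le k_1$ from graphs with $\minrank_\Fset(G)\ge k_2$.
\end{enumerate}
\end{theorem}

\noindent
The choice $k_1=k\ge5$ and $k_2=\lceil 2^{k/2}\rceil$ gives Theorems~1.1 and~1.2 of~\cite{CH23} in full.

The contribution is the proof. The statements above also follow from the coloring theorem of~\cite{FMW26,OpenAI26} by the standard inequalities of Claim~\ref{claim:relations}. We prove that theorem here instead of quoting it. We use three outside results: the hardness of Label Cover, the Borsuk--Ulam theorem, and Austin's junta theorem for Lipschitz functions. The last of these takes a few lines to derive from hypercontractivity (Remark~\ref{rem:austin}).

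The argument of~\cite{CH23} is itself short once the theorem of~\cite{WZ20} is granted. That theorem, however, is reached from Label Cover only through the PCP constructions of~\cite{Chan16,Huang13} and repeated use of line digraphs. Section~\ref{sec:local} replaces this entire chain, together with the subspace arguments of~\cite{CH23}, and serves all the parameters and fields above at once. It does not use the machinery behind the $4$-to-$1$ theorem either.

The closest work is~\cite{OpenAI26}, and we take a good deal from it. Our graph is a variant of the one constructed there: the vertices are circle-valued functions, and adjacency is defined by a half shift and a shortest-path metric. From the same source come the use of Austin's theorem on weighted sums of random functions to obtain short lists of labels, the absorption of shifts into a summand of weight $1$, and the goal of assigning each label to an index shared by all its occurrences. The simplification lies in the two steps that follow the construction of the lists.

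\begin{enumerate}
\item In~\cite{OpenAI26}, the lists are attached to sets of layers in a chain, and the soundness of Label Cover separates two lists when one set entirely precedes the other. Labels are then assigned to indices by an alignment lemma, whose proof combines minimax, Ramsey homogenization, and order-invariant random arrays. We use one Label Cover edge for each \emph{set} of indices, so that the lists of \emph{any} two disjoint sets are separated. The assignment then comes from a union bound (Lemma~\ref{lemma:free}).
\item The proof in~\cite{OpenAI26} ends with an analysis of influences under geometrically distributed weights. We instead read the weights and the shifts from the magnitudes and the signs of a point on a sphere, and the Borsuk--Ulam theorem supplies a monochromatic edge.
\end{enumerate}

\noindent
The second change gives up the bound of~\cite{OpenAI26} on independent sets, which is not needed for Theorems~\ref{thm:R} and~\ref{thm:F}.

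\subsection{Related Work}

Several other ingredients have earlier sources.
\begin{itemize}
\item The Borsuk--Ulam theorem has been a standard source of lower bounds on chromatic numbers since Lov\'asz's proof of Kneser's conjecture~\cite{Lovasz78}. Dinur, Regev, and Smyth~\cite{DRS05} used such bounds to prove hardness of hypergraph coloring.
\item Questions that mix the two sides of a Label Cover instance appear in the multilayered PCP of Dinur, Guruswami, Khot, and Regev~\cite{DGKR05}. Their layers are linearly ordered, as are those of~\cite{OpenAI26}.
\item The random choice in Lemma~\ref{lemma:free} is the usual way to find a free set for a set mapping, a notion studied by Erd\H{o}s and Hajnal~\cite{EH58}.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:prelim} gives the definitions and states the three outside results. Section~\ref{sec:local} builds a graph from a Label Cover instance and bounds its chromatic number. Section~\ref{sec:hard} deduces Theorems~\ref{thm:R} and~\ref{thm:F}.

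\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and $\supp(t)$ for the set of nonzero coordinates of a vector $t$. A real function $g$ on a subset of $\R^n$ is \emph{$m$-Lipschitz} if $|g(x)-g(x')|\le m\cdot\|x-x'\|_\infty$ for all $x,x'$. All expectations are uniform unless stated otherwise.

\subsection{Orthogonality Dimension and Minrank}\label{sec:od}

\begin{definition}
Let $G$ be a graph on $[n]$, and let $\Fset$ be a field.
\begin{enumerate}
\item The \emph{orthogonality dimension} $\od_\Fset(G)$ is the least $k$ for which there are $w_1,\ldots,w_n\in\Fset^k$ with $\langle w_i,w_i\rangle\ne0$ for all $i$ and $\langle w_i,w_j\rangle=0$ for all adjacent $i,j$. Here $\langle\cdot,\cdot\rangle$ is the standard bilinear form.
\item The \emph{minrank} $\minrank_\Fset(G)$ is the least rank of a matrix $X\in\Fset^{n\times n}$ with $X_{i,i}\neq0$ for all $i$ and $X_{i,j}=0$ for all distinct non-adjacent $i,j$.
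\end{enumerate}
\end{definition}

The following inequalities are well known (see~\cite{LS08,CH23}). In them, $\overline G$ is the complement of $G$.

\begin{claim}\label{claim:relations}
Every graph $G$ satisfies $\minrank_\Fset(\overline G)\le\od_\Fset(G)\le\chi(G)$ for every field $\Fset$. Moreover, $\chi(G)\le 3^{\od_\R(G)}$, and $\chi(G)\le|\Fset|^{\minrank_\Fset(\overline G)}$ for every finite field $\Fset$.
\end{claim}

\begin{proof}
For the first inequality take the Gram matrix of the vectors, and for the second replace the colors by standard basis vectors. For the third, color each vertex by the sign pattern of its vector in $\{0,\pm1\}^k$. Nonzero vectors with the same pattern have a positive inner product, so this coloring is proper. For the fourth, color each vertex by its row in $X$. A matrix of rank $k$ has at most $|\Fset|^k$ distinct rows, and if $i,j$ are adjacent in $G$ then $X_{i,i}\ne0=X_{j,i}$.
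\end{proof}

\subsection{Antipodal Points and Juntas}

We use the Borsuk--Ulam theorem in its Lusternik--Schnirelmann form, moved to the boundary of the cube by radial projection.

\begin{theorem}[{see~\cite[Theorem~2.1.1]{Matousek03}}]\label{thm:BU}
If $m$ closed sets cover $\{z\in\R^m : \|z\|_\infty=1\}$, then one of them contains a pair of points $z,-z$.
\end{theorem}

The next result is Austin's continuous analogue of Friedgut's junta theorem~\cite{Friedgut98}.

\begin{theorem}[{\cite[Theorem~1.1]{Austin16}}]\label{thm:austin}
For all $m,\delta>0$ there is an integer $\ell_0\ge1$ such that for every $n$ and every $m$-Lipschitz $g:[0,1]^n\to\R$, some function $h$ of at most $\ell_0$ coordinates satisfies $\Ex|g-h|\le\delta$.
\end{theorem}

\begin{remark}\label{rem:austin}
For completeness, here is Austin's argument in Gaussian form; see~\cite[Chapter~11]{ODonnell14} for the standard facts used. Scale to $m=1$, and compose each coordinate with the normal distribution function. This gives a Lipschitz function $F$ on Gaussian space with $\sum_a|\partial_aF|\le1$ almost everywhere. Put $\mu_a=\Ex|\partial_aF|$ and $J=\{a:\mu_a\ge\tau\}$, so that $|J|\le1/\tau$. For the noise operator $T_\rho$, the Hermite expansion gives $\|F-T_\rho F\|_2^2\le(1-\rho)\sum_a\|\partial_aF\|_2^2\le1-\rho$. With $p=1+\rho^2$, the Poincar\'e and hypercontractive inequalities give
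\[
\big\|T_\rho F-\Ex[T_\rho F\mid x_J]\big\|_2^2\le\sum_{a\notin J}\|T_\rho\partial_aF\|_2^2\le\sum_{a\notin J}\|\partial_aF\|_p^2\le\sum_{a\notin J}\mu_a^{2/p}\le\tau^{2/p-1}.
\]
It remains to take $\rho<1$ close to $1$, and then $\tau$ small.
\end{remark}

We need the theorem on a grid.

\begin{corollary}\label{cor:junta}
For all $m,\delta>0$ there are positive integers $\ell_0$ and $N$, with $N$ even, such that the following holds for $D=\{0,\frac1N,\ldots,\frac{N-1}N\}$. For every $n$ and every $m$-Lipschitz $g:D^n\to\R$, some function $h:D^n\to\R$ of at most $\ell_0$ coordinates satisfies $\Ex|g-h|\le\delta$.
\end{corollary}

\begin{proof}
Take an even $N\ge2m/\delta$. The function $\tilde g(z)=\min_{x\in D^n}(g(x)+m\|x-z\|_\infty)$ is an $m$-Lipschitz extension of $g$ to $[0,1]^n$. Let $\tilde h$ be its approximation from Theorem~\ref{thm:austin} with error $\delta/2$. By averaging, some $w\in[0,\frac1N)^n$ satisfies $\Ex_{x\in D^n}|\tilde g(x+w)-\tilde h(x+w)|\le\delta/2$. Since $|g(x)-\tilde g(x+w)|\le m/N\le\delta/2$, we may take $h(x)=\tilde h(x+w)$.
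\end{proof}

\subsection{Computational Problems}

A \emph{Label Cover} instance $\Phi$ over a finite alphabet $\Sigma$ consists of a bipartite multigraph $(U,V,E)$ with $E\neq\emptyset$ and a map $\pi_e:\Sigma\to\Sigma$ for each edge $e$. A \emph{labeling} $\lambda:U\cup V\to\Sigma$ \emph{satisfies} an edge $e=(u,v)$, where $u\in U$ and $v\in V$, if $\pi_e(\lambda(u))=\lambda(v)$. The largest fraction of edges satisfied by one labeling is denoted by $\val(\Phi)$. The PCP theorem and parallel repetition give the following.

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{thm:LC}
For every $\eps>0$ there is an alphabet $\Sigma$ for which it is $\NP$-hard to distinguish Label Cover instances $\Phi$ over $\Sigma$ with $\val(\Phi)=1$ from those with $\val(\Phi)\le\eps$.
\end{theorem}

\section{Local Functions}\label{sec:local}

The following graph is a variant of the one in~\cite{OpenAI26}. Distances in the circle $\R/\Z$ are measured along the shorter arc.

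\begin{definition}\label{def:graph}
Let $\Phi$ be a Label Cover instance, and let $b,Q$ be positive integers with $Q$ even. A \emph{local function} is a map $y$ from the labelings of $\Phi$ to the multiples of $1/Q$ in $\R/\Z$ that depends on the labels of at most $2b$ vertices.

Two local functions $y,y'$ are \emph{$\eta$-close} if there is a set of at most $b$ edges such that $y(\lambda)$ and $y'(\lambda)$ are at distance at most $\eta$ for every labeling $\lambda$ that satisfies these edges. Give each pair $y,y'$ a length, equal to the least $\eta\ge0$ for which they are $\eta$-close, and let $d$ be the resulting shortest-path distance.

The graph $G_{b,Q}(\Phi)$ has the local functions as vertices, with $y$ adjacent to $y'$ if $d(y+\half,y')\le\frac16$.
\end{definition}

\noindent
Adding $\half$ is an involution that preserves $d$, so adjacency is symmetric. Distinct functions may be at distance $0$. The graph may have loops, in which case its chromatic number is $\infty$. This section proves the following.

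\begin{theorem}\label{thm:graph}
For every integer $m\ge2$ there are $b$, $Q$, and $\eps>0$ such that for every Label Cover instance $\Phi$, over any alphabet, the graph $G=G_{b,Q}(\Phi)$ satisfies the following.
\begin{enumerate}
\item\label{itm:yes} If $\val(\Phi)=1$ then $\chi(G)\le3$.
\item\label{itm:no} If $\val(\Phi)\le\eps$ then $\chi(G)>m$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Item~\ref{itm:yes}]
The argument works for any $b$ and $Q$. Let $\lambda$ satisfy all the edges. The distance between $y(\lambda)$ and $y'(\lambda)$ is at most the length of the pair $y,y'$, and hence, by the triangle inequality, at most $d(y,y')$. Adjacent vertices therefore take values at $\lambda$ that are at least $\frac12-\frac16=\frac13$ apart. Color each $y$ by the arc among $[0,\frac13)$, $[\frac13,\frac23)$, $[\frac23,1)$ that contains $y(\lambda)$.
\end{proof}

\subsection{Lists of Labels}\label{sec:lists}

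Fix integers $m\ge2$ and $\ell\ge1$. Put $r=\ell m^2$, let $\calB$ be the family of all $(m-1)$-subsets of $[r]$, and put $b=|\calB|$.

\begin{lemma}\label{lemma:free}
Suppose that each $I\in\calB$ is given a set $A(I)$ of size at most $\ell$, and that $A(I)\cap A(I')=\emptyset$ whenever $I\cap I'=\emptyset$. Then some $m$-subset $M$ of $[r]$ satisfies
\begin{equation}\label{eq:empty}
\bigcap_{j\in M}A(M\setminus\{j\})=\emptyset.
\end{equation}
\end{lemma}

\begin{proof}
For each $a\in\bigcup_I A(I)$, fix one set $I_a\in\calB$ with $a\in A(I_a)$. Form $M$ by drawing $m$ distinct elements of $[r]$ at random, and call $j\in M$ \emph{bad} if $j\in I_a$ for some $a\in A(M\setminus\{j\})$. Given the other draws, each draw is uniform over $r-m+1$ values, of which at most $\ell(m-1)$ make it bad. Since $m\cdot\ell(m-1)<r-m+1$, some $M$ has no bad element. Suppose that $a$ lies in the intersection~\eqref{eq:empty} for this $M$. Then $I_a\cap M=\emptyset$, and yet $a\in A(I_a)\cap A(M\setminus\{j\})$ for any $j\in M$. This contradicts the assumption.
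\end{proof}

Now let $\Phi$ be a Label Cover instance over $\Sigma$, and put $L=\Sigma^\calB$. Consider a tuple of edges $\be=(e_S)_{S\in\calB}$, write $e_S=(u_S,v_S)$, and put $\bv=(v_S)_{S\in\calB}$. For each $j\in[r]$, the tuple $\be$ defines a \emph{question} $q_j\in(U\cup V)^\calB$ and a map $p_j:L\to L$ by
\[
(q_j)_S=\begin{cases}u_S&\text{if }j\in S,\\ v_S&\text{if }j\notin S,\end{cases}
\qquad\qquad
p_j(\alpha)_S=\begin{cases}\pi_{e_S}(\alpha_S)&\text{if }j\in S,\\ \alpha_S&\text{if }j\notin S.\end{cases}
\]
We apply labelings to tuples of vertices entrywise, so that
\begin{equation}\label{eq:proj}
p_j(\lambda(q_j))=\lambda(\bv)\quad\text{whenever $\lambda$ satisfies the edges of $\be$.}
\end{equation}

\begin{lemma}\label{lemma:lists}
Let $\val(\Phi)\le(\ell b)^{-2}$. Suppose that for each $\be\in E^\calB$ and $I\in\calB$ we are given a set $J(I)\subseteq I\times L$ of size at most $\ell$, which depends on $\be$ only through $(q_j)_{j\in I}$. Put
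\[A(I)=\{p_j(\alpha):(j,\alpha)\in J(I)\}.\]
Then there are a tuple $\be$ and an $m$-subset $M$ of $[r]$ for which~\eqref{eq:empty} holds.
\end{lemma}

\begin{proof}
Choose $\be$ uniformly. Fix disjoint $I,I'\in\calB$, and condition on all the edges except $e_I=(u,v)$. In position $I$, the questions indexed by $I$ contain $u$, and those indexed by $I'$ contain $v$. Hence the list $\{\alpha_I:(j,\alpha)\in J(I)\}$ is a function of $u$ alone, and the list $\{\beta_I:(j,\beta)\in J(I')\}$ is a function of $v$ alone. Label each vertex by an independent random member of its list, or arbitrarily if there is none.

If $A(I)\cap A(I')\ne\emptyset$, then comparing position $I$ shows that $\pi_{e_I}$ maps a member of the first list to a member of the second. In that case the labeling satisfies $e_I$ with probability at least $\ell^{-2}$. It follows that $\Pr[A(I)\cap A(I')\neq\emptyset]\le\ell^2\cdot\val(\Phi)\le b^{-2}$. There are fewer than $b^2$ pairs $I,I'$, so for some $\be$ none of these events occurs, and Lemma~\ref{lemma:free} applies.
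\end{proof}

\subsection{The Chromatic Number of \texorpdfstring{$G_{b,Q}(\Phi)$}{G(Phi)}}

\begin{proof}[Proof of Item~\ref{itm:no} of Theorem~\ref{thm:graph}]
Put $K=12m$ and $\delta=1/(24m(4K+4)^m)$, and take $\ell_0$, $N$, and $D$ from Corollary~\ref{cor:junta}. Put $\ell=m(K+1)^m\ell_0$, and define $r$, $\calB$, and $b$ as in Section~\ref{sec:lists}. Finally, put $Q=KN$ and $\eps=(\ell b)^{-2}$. All of these depend only on $m$.

Suppose that $\val(\Phi)\le\eps$, and consider any partition of the vertices of $G$ into at most $m$ nonempty color classes. For a class $C$, write $d(y,C)=\min_{y'\in C}d(y,y')$. We will find a class $C$ and a vertex $y\in C$ with $d(y+\half,C)\le\frac16$. Such a vertex has a neighbor in $C$, so the coloring is not proper.

\medskip\noindent\emph{Step 1: Lists.}
A \emph{weight vector} is a vector $t\in\{0,\frac1K,\ldots,1\}^r$ with $|\supp(t)|\le m$ and with some entry equal to $1$. Given a tuple $\be$, a weight vector $t$, and a table $x\in D^{[r]\times L}$, define
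\[
y_{t,x}(\lambda)=\sum_{j\in\supp(t)}t_j\cdot x\big(j,\lambda(q_j)\big)\pmod 1.
\]
This is a local function, because its values are multiples of $1/Q$ and it reads only the endpoints of the $b$ edges of $\be$. For a class $C$, regard
\[g_{t,C}(x)=d(y_{t,x},C)\]
as a function of the entries of $x$ in $\supp(t)\times L$. Changing each entry by at most $\eta$ moves every value of $y_{t,x}$ by at most $m\eta$, so $g_{t,C}$ is $m$-Lipschitz. Corollary~\ref{cor:junta} gives a set $J_{t,C}\subseteq\supp(t)\times L$ of at most $\ell_0$ entries and a function $h_{t,C}$ of these entries with $\Ex|g_{t,C}-h_{t,C}|\le\delta$. We make these choices by a fixed rule that depends only on the function $g_{t,C}$. They then depend on $\be$ only through $(q_j)_{j\in\supp(t)}$.

For $I\in\calB$, let $J(I)$ be the union of the sets $J_{t,C}$ over all classes $C$ and all weight vectors $t$ supported in $I$. Then $|J(I)|\le\ell$, and Lemma~\ref{lemma:lists} gives a tuple $\be$ and a set $M$, which we fix from now on. By~\eqref{eq:empty}, there is a map $s:L\to M$ such that
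\begin{equation}\label{eq:owner}
a\notin A(M\setminus\{s(a)\})\quad\text{for every }a\in L.
\end{equation}

\medskip\noindent\emph{Step 2: Shifts.}
For $\sigma\in\{0,\half\}^M$, define the local function
\[y_{t,x,\sigma}(\lambda)=y_{t,x}(\lambda)+\sigma_{s(\lambda(\bv))}.\]
We claim that there is a single table $x$ such that
\begin{equation}\label{eq:shift}
\big|d(y_{t,x,\sigma},C)-d(y_{t,x,\sigma'},C)\big|\le\tfrac1{12}
\end{equation}
for all classes $C$, all weight vectors $t$ supported in $M$, and all $\sigma,\sigma'$ that agree on $\supp(t)$.

Fix such $C,t,\sigma,\sigma'$, and choose $i$ with $t_i=1$. Let $x^\sigma$ be obtained from $x$ by adding $\sigma_{s(p_i(\alpha))}$ modulo $1$ to the entry $x(i,\alpha)$, for every $\alpha\in L$. Since $N$ is even, the map $x\mapsto x^\sigma$ permutes the tables. By~\eqref{eq:proj} and $t_i=1$, the functions $y_{t,x,\sigma}$ and $y_{t,x^\sigma}$ agree on every labeling that satisfies the edges of $\be$. They are thus at distance $0$, so $d(y_{t,x,\sigma},C)=g_{t,C}(x^\sigma)$. The same holds for $\sigma'$.

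Let $(i,\alpha)\in J_{t,C}$, and put $a=p_i(\alpha)$. Then $s(a)\in\supp(t)$. Otherwise $t$ would be supported in $M\setminus\{s(a)\}$, giving $a\in A(M\setminus\{s(a)\})$, contrary to~\eqref{eq:owner}. Hence $x^\sigma$ and $x^{\sigma'}$ agree on $J_{t,C}$, and so $h_{t,C}(x^\sigma)=h_{t,C}(x^{\sigma'})$. For a uniform table $x$, both $x^\sigma$ and $x^{\sigma'}$ are uniform, so the left-hand side of~\eqref{eq:shift} has expectation at most $2\delta$. There are at most $m(K+1)^m4^m$ choices of $C,t,\sigma,\sigma'$, so the sum of all the left-hand sides has expectation at most $\frac1{12}$. This proves the claim, and we fix such a table $x$.

\medskip\noindent\emph{Step 3: Antipodal points.}
To each $z\in\R^M$ with $\|z\|_\infty=1$, attach a weight vector $t$ supported in $M$ and a shift $\sigma$ by
\[
t_j=\frac{\lfloor K|z_j|\rfloor}{K},\qquad
\sigma_j=\begin{cases}0&\text{if }z_j\ge0,\\ \half&\text{if }z_j<0\end{cases}
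\qquad(j\in M),
\]
and give $z$ the color of $y_{t,x,\sigma}$. Apply Theorem~\ref{thm:BU} to the closures of the sets of points of each color. It yields points $z,z'$ of the same color with $\|z+z'\|_\infty<\frac1K$. Let $(t,\sigma)$ and $(t',\sigma')$ be attached to them, so that $y_{t,x,\sigma}$ and $y_{t',x,\sigma'}$ lie in one class $C$.

We have $|t_j-t'_j|\le\frac1K$ for all $j\in M$, and therefore
\[d(y_{t,x,\sigma'},C)\le d(y_{t,x,\sigma'},y_{t',x,\sigma'})\le\tfrac mK=\tfrac1{12}.\]
If $j\in\supp(t)$ then $|z_j|\ge\frac1K$, so $z_j$ and $z'_j$ are nonzero and have opposite signs. Thus $\sigma'$ agrees on $\supp(t)$ with the shift $\overline\sigma$ obtained by flipping every entry of $\sigma$. By~\eqref{eq:shift},
\[
d(y_{t,x,\sigma}+\half,C)=d(y_{t,x,\overline\sigma},C)\le d(y_{t,x,\sigma'},C)+\tfrac1{12}\le\tfrac16.
\]
The vertex $y=y_{t,x,\sigma}\in C$ is as required.
\end{proof}

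\section{Hardness Results}\label{sec:hard}

We first recover the coloring theorem of~\cite{FMW26,OpenAI26}.

\begin{theorem}\label{thm:color}
For every integer $m\ge3$, it is $\NP$-hard to distinguish simple graphs $G$ with $\chi(G)\le3$ from those with $\chi(G)>m$.
\end{theorem}

\begin{proof}
Take $b$, $Q$, and $\eps$ from Theorem~\ref{thm:graph}, and then take $\Sigma$ from Theorem~\ref{thm:LC}. Given an instance $\Phi$ over $\Sigma$, output $G_{b,Q}(\Phi)$ if it has no loop, and the complete graph on $m+1$ vertices otherwise. This reduction is correct by Theorem~\ref{thm:graph}.

As for the running time, a local function is described by a $2b$-tuple of vertices and a table of constant size. There are polynomially many descriptions, and two of them can be compared with a constant number of evaluations. To compute the length of a pair, go over the $O(|E|^b)$ sets of at most $b$ edges, and for each set go over the labelings of the at most $6b$ vertices involved. All lengths are multiples of $1/Q$, and a shortest-path computation gives $d$.
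\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:R} and~\ref{thm:F}]
Apply Theorem~\ref{thm:color} with $m=3^{k_2}$ if $\Fset=\R$, and with $m=|\Fset|^{k_2}$ if $\Fset$ is finite. If $\chi(G)\le3$, then Claim~\ref{claim:relations} gives
\[\minrank_\Fset(\overline G)\le\od_\Fset(G)\le3\le k_1.\]
If $\chi(G)>m$, the same claim gives $\od_\R(G)>k_2$ in the real case, and $\od_\Fset(G)\ge\minrank_\Fset(\overline G)>k_2$ in the finite case. The reduction outputs $G$ for the orthogonality dimension and $\overline G$ for the minrank.
\end{proof}

\end{document}
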